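\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\begin{document}

\centerline{\bf QUASICONFORMAL RIGIDITY OF RANDOM CASCADE MEASURES}
\centerline{\bf AND IDENTIFICATION OF THE BRANCHING PARAMETER}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Consider two nondegenerate Mandelbrot cascades with positive weights on the
$d$-dimensional cube, coupled in an arbitrary way. Suppose that, with positive
probability, some quasiconformal map (bi-Lipschitz if $d=1$) makes their
samples nonsingular. We prove that the normalized measures then have the same
law up to a nonrandom affine map. Unless the measures are Lebesgue, their
branching parameters are powers of one integer. The theorem extends to
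cascades with dependent levels and to Gaussian multiplicative chaos. It gives
a complete quasiconformal classification of the measure classes of canonical
cascades and of Gaussian chaos. We also give an algorithm that recovers the
least root of the branching parameter from one distorted sample, which answers
a question of Molchan.
\end{abstract}

\bigskip
{\bf INTRODUCTION}
\bigskip

Energy dissipation in turbulence is intermittent: sums of $q$-th powers of the
energy dissipated in cells of size $r$ scale as $r^{\tau(q)}$, with $\tau$
nonlinear. The classical model of this effect is the {\it independent cascade}
(ref.~1). The cube $I=(0,1)^d$ is cut into $c^d$ equal cells, which receive
random fractions $w_k$ of its mass. The step is then repeated in every cell
with independent copies of the {\it generator} $(w_k)$. The integer $c\ge2$ is
the {\it branching parameter}. Throughout we assume
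\[
w_k>0\ \text{a.s.},\qquad E\sum w_k=1,\qquad E\sum w_k\ln w_k<0. \tag{1}
\]
The last inequality is the criterion for a nontrivial limit measure $\mu$; its
total mass is then positive and has mean one (refs.~2,3). The cascade is
{\it canonical} if the $w_k$ are i.i.d.\ and nonconstant.

The standard model with no preferred ratio of scales is {\it Gaussian
multiplicative chaos} (refs.~4--6),
\[
\mu(dx)=e^{\gamma X(x)-\gamma^2EX(x)^2/2}\,dx,\qquad 0<\gamma<\sqrt{2d}.
\]
Here $X$ is the centered Gaussian field on $I$ with covariance
$\ln(L_0/|x-y|)$, and $L_0$ is a large constant.

Does $c$ have a physical meaning? The value $c=2$ was postulated in ref.~7,
where dependence between adjacent levels was inferred from data. A preferred
ratio has been sought through log-periodic corrections to scaling (ref.~8). On
the other hand, the usual multiplier statistics were found not to separate
discrete from continuous cascades (ref.~9).

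Molchan (refs.~10,11) treated the problem at the level of laws, for $d=1$. He
proved that a locally positive cascade measure with two branching parameters
$a,b$, where $\ln a/\ln b$ is irrational, is Lebesgue measure, provided that
certain second-moment conditions hold. Thus the law of an intermittent cascade
determines the least integer $p$ of which $c$ is a power. He asked for an
algorithm that identifies $p$ from the measure. The known estimation theory
(refs.~12,13) concerns $\tau$, and $\tau$ does not determine $p$: lognormal
cascades in all bases share their $\tau$-functions with Gaussian chaos.

An observer has only one sample. It may be recorded in unknown coordinates,
multiplied by an unknown density, or visible only on a subset. One therefore
wants to know what is determined by the null sets of a single sample, up to a
change of coordinates. For nonrandom measures on the line that are invariant
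under $x\mapsto cx \bmod 1$, rigidity under diffeomorphisms is due to Hochman
and to Hochman and Shmerkin (refs.~14,15); the Lipschitz case is raised in
ref.~14. For random measures there is the further freedom of choosing a
coupling, and this freedom matters. Kim and Kriechbaum (ref.~16) couple the
chaos of a non-Gaussian Fourier series with Gaussian chaos so that the two
measures are mutually absolutely continuous.

We show that cascades are rigid under all these operations at once, in every
dimension, and for quasiconformal changes of coordinates. Any equivalence of
samples can be replaced by a nonrandom affine equivalence of laws. For a
canonical cascade, both $c$ and the law of the weights are therefore
invariants of the measure class, although quasiconformal maps in general do
not even preserve dimension. No coupling and no such map makes an intermittent
cascade nonsingular with respect to Gaussian chaos. We also construct the
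algorithm asked for in ref.~11.

The difficulty is that these measures live on Lebesgue null sets, where the
map need not have a derivative. We magnify twice. The first magnification is
at a point typical for the measure, in the manner of refs.~14,17. The second
is at a point of differentiability, as in the proof of Mostow's theorem
(ref.~18); Miller and Tian also use such points to prove rigidity of the
Brownian sphere (ref.~19). A uniform law of large numbers then removes the
dependence of the resulting affine map on the samples.

\bigskip
{\bf THE MAIN RESULTS}
\bigskip

For a measure $\sigma$ and an embedding $F$ put
$(\sigma\circ F)(A)=\sigma(F(A))$. Let
\[
D(\sigma,\sigma')=\inf\{\ln(t/s):\ s,t>0,\ \ s\sigma\le\sigma'\le t\sigma\}
\in[0,\infty]
\]
be Hilbert's projective distance; it vanishes exactly for proportional
measures. An embedding $F:V\to I$ of a domain $V\subset\R^d$ is {\it
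admissible} if it is quasiconformal ($d\ge2$) or bi-Lipschitz ($d=1$).

For a digit $k\in\{0,\dots,c-1\}^d$ put $T_kx=(k+x)/c$. For words of digits
put $T_{uv}=T_uT_v$, and call $I_v=T_vI$ a cell of level $|v|$. Let
$\xi=(\xi_v)$ be i.i.d.\ variables in a Polish space, indexed by words, and
let $\theta_v\xi=(\xi_{vu})_u$. For any function $Z$ of $\xi$ write
$Z^v=Z(\theta_v\xi)$.

{\bf Definition.} Let $\mu=\mu(\xi)$ be a random measure on $I$ with no mass
on the boundaries of cells, with $M=\mu(I)>0$ a.s.\ and $EM<\infty$. We call
$\mu$ a {\it cascade measure} with branching parameter $c$ and constant
$\kappa\ge0$ if a.s.
\[
e^{-\kappa}Y_v\,\mu^v\le\mu\circ T_v\le e^{\kappa}Y_v\,\mu^v
\quad\text{for all }v, \tag{2}
\]
where $Y_v>0$ is a function of $(\xi_u)_{|u|<|v|}$ and $Y_\emptyset=1$. It is
{\it flat} if it lies a.s.\ between two nonrandom positive multiples of
Lebesgue measure.

An independent cascade has $\kappa=0$, and $Y_v$ is the product of the weights
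along $v$. If it is flat, then $c^{d|v|}Y_v$ is bounded above and below, so
that $w_k=c^{-d}$ and $\mu=\Leb$. The definition also allows dependent levels.
For example, let each cell split its mass according to a probability vector
that is bounded below and is a function of the variables $\xi$ of that cell and
of a fixed number of its ancestors. Then (2) holds with $Y_v=\mu(I_v)$. It also
holds for nonrandom Gibbs measures of H\"older potentials for
$x\mapsto cx\bmod 1$. For a chaos measure we set $\kappa=0$.

\medskip
{\bf Theorem 1.} {\it One can assign to each cascade or chaos measure a set of
{\rm regular} samples, of probability one, so that the following holds. For
any two such measures $\mu,\nu$, with constants $\kappa,\kappa'$, these
conditions are equivalent:

{\rm(a)} for some regular samples of $\mu$ and $\nu$, some domain $V\subset I$
and some admissible $F:V\to I$, the measures $\mu\circ F$ and $\nu$ are not
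mutually singular on $V$;

{\rm(b)} there are a nonrandom affine embedding $T:I\to I$ and a coupling such
that $D(\mu\circ T,\nu)\le6(\kappa+\kappa')$ a.s.

Suppose they hold and $\mu$ is a non-flat cascade measure with branching
parameter $a$. Then $\nu$ is not a chaos measure, and its branching parameter
$b$ is such that $\ln a/\ln b$ is rational.}

\medskip
For independent cascades and for chaos, (b) says that $\mu\circ T$ and $\nu$,
normalized to mass one, have the same law. In the classical models this can be
made explicit.

\medskip
{\bf Corollary.} {\it Let each of $\mu,\nu$ be a canonical cascade or a chaos
measure. Then {\rm(a)} holds if and only if both are cascades with the same
branching parameter and the same law of weights, or both are chaos measures
with the same $\gamma$.}

\medskip
We next describe the algorithm. Fix nonzero nonnegative functions
$\varphi_0,\varphi_1,\ldots\in C_c(I)$ that determine vague convergence on
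$I$. Let $\Phi_1,\Phi_2,\dots$ list the monomials in the smoothed breakdown
coefficients $\sigma(\varphi_k)/\sigma(\varphi_0+\varphi_k)$. Given a measure
$\lambda$ and a point $y$, let $\lambda_{y,r}(A)=\lambda(y+rA)$ for
$A\subset I$. For integers $q\ge2$ put
\[
\Delta_N(q)=\sum_{j\le N}2^{-j}\,\Bigl|\frac1N\sum_{m=N+1}^{2N}
\bigl[\Phi_j(\lambda_{y,q^{-m}})-\Phi_j(\lambda_{y,\sqrt2\,q^{-m}})\bigr]\Bigr|.
\]
Let $\hat p_N$ maximize $\Delta_N(q)/q$ over the integers $2\le q\le N$ that
are not perfect powers.

\medskip
{\bf Theorem 2.} {\it Let $\mu\ne\Leb$ be an independent cascade satisfying
{\rm(1)}, and let $p$ be the least integer of which $c$ is a power. Almost
surely the following holds for all admissible $F:V\to I$ and all continuous
$g>0$ on $V$. For $\lambda=g\cdot(\mu\circ F)$ and Lebesgue-a.e.\ $y\in V$,
the limit of $\Delta_N(q)$ exists for every $q$, and it is positive exactly
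when $q$ is a power of $p$. Consequently $\hat p_N=p$ for all large $N$.}

\medskip
Some comments on the conditions are in order. Regularity is defined for each
measure separately. Hence Theorem~1 applies under every coupling, and $F$ may
depend on both samples. The case $d=1$, $\mu=\nu$, $F=\mathrm{id}$ gives the
theorem of ref.~11 without its moment conditions.

The map $T$ cannot be omitted from (b). If $W_2,W_3$ are nonrandom probability
vectors of lengths 2 and 3, the cascades generated by $W_2\otimes W_3$ and
$W_3\otimes W_2$ are related by $Tx=x/2$.

Positivity of the weights is essential. The natural measures on the planar
four-corner Cantor sets with ratios $1/3$ and $1/5$ are related by a
quasiconformal map, by the construction of ref.~20. Also, for $d=1$ one cannot
allow all quasisymmetric maps. A nonrandom generator with $w_0=w_{c-1}$ gives
a doubling measure, and all doubling measures on an interval are
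quasisymmetrically equivalent. Finally, we claim no rate of convergence in
Theorem~2.

\medskip
The proofs use four lemmas and the following standard facts.

Let $\X$ be the Polish space of Radon measures $\sigma$ on $I$ that have full
support and satisfy $\sigma(\varphi_0)=1$, with the vague topology. Write
$[\sigma]=\sigma/\sigma(\varphi_0)$ and $\bar\sigma=\sigma/\sigma(I)$. The
functions $\Phi_j$ take values in $[0,1]$, are Lipschitz for $D$, and
determine weak convergence of laws on $\X$. The distance $D$ is lower
semicontinuous on $\X\times\X$, and does not increase when both measures are
composed with the same map. If embeddings $F_i:I\to I$ converge uniformly to
an embedding $F:I\to I$, then
\[
\sigma_i\to\sigma\quad\Longrightarrow\quad
\sigma_i\circ F_i\to\sigma\circ F\qquad\text{(vaguely)}. \tag{3}
\]
Indeed, for $\varphi\in C_c(I)$ the functions $\varphi\circ F_i^{-1}$,
extended by zero, converge uniformly and are supported in a common compact
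subset of $I$.

An admissible map and its inverse preserve Lebesgue null sets, and have
invertible derivatives a.e. Near each point an admissible map satisfies
\[
\frac{|Fx-Fy|}{|Fx-Fz|}\le C\max(t^\alpha,t^{1/\alpha}),\qquad
t=\frac{|x-y|}{|x-z|}, \tag{4}
\]
for some $C$ and $0<\alpha\le1$. A uniformly bounded family of maps of $I$
satisfying (4) with fixed constants is equicontinuous, and its nonconstant
limits satisfy (4). For $d\ge2$ these limits are quasiconformal. See ref.~21
and Chapters 10,11 of ref.~22.

For chaos we use the following (refs.~4--6). The measure $\mu$ has full
support, dimension $d-\gamma^2/2$, and $E\mu=\Leb$. One has
$[\mu]=\lim[e^{\gamma X_\epsilon}dx]$ in probability, where $X_\epsilon$ is a
mollification of $X$. The law of $X$ modulo constants is invariant under
homotheties, so $[\mu\circ T_v]\stackrel d=[\mu]$ in every base $c$. Finally,
for $h\ge0$,
\[
E\int h(\mu,x)\,\mu(dx)=
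\int_I Eh\bigl((L_0/|\cdot-x|)^{\gamma^2}\mu,\ x\bigr)\,dx. \tag{5}
\]

To treat both models together, let $(\Omega,P)$ be the Polish probability
space of $\xi$. For chaos we choose any base $c$ and normalize the measure to
mass one. We take $\Omega$ to be the probability measures of full support, and
put $\mu(\xi)=\xi$ and $\theta_v\xi=\overline{\xi\circ T_v}$. In both models
the maps $\theta_v$ preserve $P$, and a.s.
\[
D(\mu\circ T_v,\mu^v)\le2\kappa. \tag{6}
\]

For $x\in I_k$ put $\Theta(\xi,x)=(\theta_k\xi,T_k^{-1}x)$. Let
$H\subset\Omega$ be a Borel set with $P(H)=1$. By Lusin's theorem, fix
increasing compact sets $K_j\subset H$ with $P(K_j)\to1$, on each of which
$\xi\mapsto\bar\mu(\xi)$ is vaguely continuous. Put
$G_j=K_j\times[1/j,1-1/j]^d$. We say that $(\xi,x)$ {\it returns to} $H$ if
$x$ is on no cell boundary and the upper density of
$\{n:\Theta^n(\xi,x)\notin G_j\}$ tends to $0$ as $j\to\infty$.

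Let $N=c^n$, and label the cells $N^{-1}(k+I)$ of level $n$ by integer vectors
$k\in[0,N)^d$. Consider the sets of integer points
$(k,l)\in[0,N)^d\times[0,N^2)^d$ that are cut out by $4d$ affine inequalities
with real coefficients. Let $\mathcal E_n$ be the family of their projections
on the $k$-coordinate.

\medskip
{\bf Lemma 1.} {\it Let $\mu$ be a cascade or chaos measure and $P(H)=1$.
Almost surely:

{\rm(i)} $(\xi,x)$ returns to $H$ for $\mu$-a.e.\ $x$ and for
Lebesgue-a.e.\ $x$;

{\rm(ii)} for every $j$,
\[
\max_{S\in\mathcal E_n}\ c^{-nd}\,
\Bigl|\sum_{k\in S}\bigl(\Phi_j(\mu^k)-E\Phi_j(\mu)\bigr)\Bigr|\to0,
\qquad n\to\infty. \tag{7}
\]}

{\it Proof of Lemma 1.} (i) The measure $P\otimes\Leb$ is $\Theta$-invariant.
We claim that $Q=P(d\xi)\mu(\xi)(dx)$ is equivalent to a finite invariant
measure. Since $\bigcup G_j$ has full measure for both, Birkhoff's theorem
then gives (i).

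For a cascade measure, $Y_v$ is independent of $\theta_v\xi$. By (2), the
image of $Q$ under $\Theta^n$ lies between the measures
$e^{\mp\kappa}(\sum_{|v|=n}EY_v)\,Q$. Comparing total masses gives
\[
e^{-\kappa}\le\sum_{|v|=n}EY_v\le e^\kappa. \tag{8}
\]
So the densities of these images with respect to $Q$ lie in
$[e^{-2\kappa},e^{2\kappa}]$. A weak limit in $L^2(Q)$ of their Ces\`aro means
is an invariant density with the same bounds.

For chaos, (5) shows that $Q$ is equivalent to the law of
$(\overline{|\cdot-x|^{-\gamma^2}\mu},\,x)$, with $x$ uniform and independent
of $\mu$. This law is invariant, because $[\mu\circ T_k]\stackrel d=[\mu]$ and
the power function is homogeneous.

(ii) Half-spaces of $\R^{2d}$ have at most $(m+1)^{2d+1}$ traces on a set of
$m$ points. Hence $\#\mathcal E_n\le N^{C(d)}$. For a cascade measure the
$\mu^k$ of one level are i.i.d. By Hoeffding's inequality, the expression in
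(7) exceeds $\epsilon$ with probability at most
$2N^{C(d)}\exp(-2\epsilon^2N^d)$, and the Borel--Cantelli lemma applies.

For chaos, magnify by $N$, so that the cells become the unit cubes $k+I$. Fix
a smooth radial positive definite function $\chi$, supported in the unit ball,
with $\chi(0)=1$, and an integer $R\ge1$. Modulo constants, the field has the
law of a sum $X'+X''$ of independent Gaussian fields with
\[
EX'(0)X'(z)=\int_0^R\chi(z/t)\frac{dt}t,\qquad
E(X''(z)-X''(0))^2=2\int_R^\infty(1-\chi(z/t))\frac{dt}t.
\]
Here $X'$ is stationary, and $X''$ is smooth with stationary increments. For
the chaos of $X'$ the cubes split into $(R+2)^d$ families of i.i.d.\ ones, so
Hoeffding's inequality applies as before.

Adding $X''$ changes the value of $\Phi_j$ on $k+I$ by at most
$C_j\osc_{k+I}X''$. By the Sobolev and Poincar\'e inequalities,
\[
(\osc_{k+I}X'')^2\le C\sum_{1\le|\beta|\le d}\int_{k+I}|\partial^\beta X''|^2.
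\]
Each $\partial^\beta X''$ is stationary Gaussian with covariance
$O((R+|z|)^{-2})$. The average of the right-hand side over all $k$ therefore
has mean $O(R^{-2})$ and variance $O(1/N)$. Thus the expression in (7) exceeds
$C_j'/R$ with probability $O_R(1/N)$, where $C_j'$ does not depend on $R$.
These probabilities are summable along $N=c^n$. Now let $R\to\infty$.
$\diamond$

\medskip
Let $\Omega_0$ be the set of $\xi$ such that $\xi$ and all $\theta_v\xi$ give
measures of full support, with no mass on cell boundaries, that satisfy (6)
and (7). Define
\begin{align*}
\Omega_1&=\{\xi\in\Omega_0:\ (\xi,x)\text{ returns to }\Omega_0
\text{ for Lebesgue-a.e. }x\},\\
\Omega_2&=\{\xi\in\Omega_0:\ (\xi,x)\text{ returns to }\Omega_1
\text{ for }\mu(\xi)\text{-a.e. }x\}.
\end{align*}
These Borel sets have probability one by Lemma~1. The {\it regular} samples
are the $\mu(\xi)$ with $\xi\in\Omega_2$; for chaos we require this in every
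base. In Lemmas 2,3 and in the proof of Theorem~1, $\mu=\mu(\xi)$ has base
$a$, $\nu=\nu(\eta)$ has base $b$, and objects attached to $\nu$ carry a
prime.

\medskip
{\bf Lemma 2.} {\it Let $F:V\to I$ be admissible, $y\in V\subset I$ and
$x=Fy$. Suppose that $(\xi,x)$ returns to $H$ and $(\eta,y)$ returns to $H'$.
Then there are cells $I_{u_i}\ni x$ and $I'_{v_i}\ni y$, of levels tending to
infinity, and $\xi^*\in H$, $\eta^*\in H'$, such that
\[
\bar\mu^{u_i}\to\bar\mu(\xi^*),\qquad\bar\nu^{v_i}\to\bar\nu(\eta^*),\qquad
F_i:=T_{u_i}^{-1}FT'_{v_i}\to F^*.
\]
Here the $F_i$ map $I$ into $I$ and converge uniformly, and $F^*:I\to I$ is
admissible. If $F$ has an invertible derivative at $y$, then $F^*$ is affine.}

{\it Proof of Lemma 2.} For large $m$ let $r_m$ be the diameter of the image
under $F$ of the level-$m$ cell containing $y$. By (4),
\[
C^{-1}b^{-k/\alpha}\le r_{m+k}/r_m\le Cb^{-k\alpha},\qquad k\ge0.
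\]
Put $n(m)=\lfloor\log_a(1/r_m)\rfloor-L$, where $L\ge1$ is an integer. Then
$n(m)\to\infty$, $n(m)\le C_1m$, and each value is taken at most $C_1$ times,
with $C_1$ independent of $L$. So if a set of values of $n$ has upper density
$\epsilon$, its preimage has upper density at most $C_1^2\epsilon$. We can
therefore choose $j$, independently of $L$, so that
\[
\Theta^{n(m)}(\xi,x)\in G_j,\qquad \Theta'^{\,m}(\eta,y)\in G'_j
\]
for infinitely many $m$. Then choose $L$ with $a^{-L}<1/(2j)$.

For these $m$, the image of the rescaled map has diameter in
$(a^{-L-1},a^{-L}]$ and meets $[1/j,1-1/j]^d$. Hence it lies in a fixed
compact subset of $I$. The rescaled maps satisfy (4) with fixed constants, and
are uniformly bi-Lipschitz if $d=1$. A subsequence thus converges to an
admissible map. Compactness of $K_j$ and $K_j'$ gives $\xi^*$ and $\eta^*$.

If $F$ has an invertible derivative at $y$, then $r_m\asymp b^{-m}$, and $F$
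differs from an affine map by $o(b^{-m})$ on the cell. Hence $F^*$ is affine.
$\diamond$

\medskip
The next lemma passes from two samples to two laws. Write $S_{z,B}(x)=z+Bx$,
and call $S_{z,B}$ a {\it window} if $B$ is invertible and
$z+B\bar I\subset I$.

\medskip
{\bf Lemma 3.} {\it Let $\xi\in\Omega_0$, $\eta\in\Omega_0'$, and let
$Tx=Ax+t$ be an affine embedding of $I$ into $I$ with
$D(\mu(\xi)\circ T,\nu(\eta))\le K$. Let $n_i,m_i\to\infty$ with
$a^{n_i}b^{-m_i}\to s\in(0,\infty)$, and put $B=sA$. Then there is a nonempty
closed set $\Gamma\subset\R^d$, invariant under translation by $\Z^d$ and by
$B\Z^d$, with the following property. For each window $S_{z,B}$ with
$z\in\Gamma$, the random measures $\mu,\nu$ have a coupling in which
\[
D(\mu\circ S_{z,B},\nu)\le K_1:=K+2\kappa+2\kappa'\quad\text{a.s.}
\]}

{\it Proof of Lemma 3.} Put $B_i=a^{n_i}b^{-m_i}A$. Let $\rho_i$ be the
empirical law on $\R^d/\Z^d$ of the points $B_il+a^{n_i}t$, where $l$ runs
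over the integer vectors in $[0,b^{m_i})^d$. Pass to a subsequence with
$\rho_i\to\rho$. Translation by a column of $B_i$ changes $\rho_i$ by at most
$2b^{-m_i}$ in total variation, so $\rho$ is invariant under $B\Z^d$. Let
$\Gamma$ be the lift of its support.

Fix a window $S_{z,B}$ with $z\in\Gamma$. Let $J$ be an open cube centered at
$z$. We take it so small that, for large $i$, $\bar J+B_i\bar I$ lies in a
fixed compact subset of $I$, and $J-J$ contains no nonzero point of $\Z^d$ or
of $B_i\Z^d$. Put
\[
\Pi_i=\{(k,l)\in\Z^{2d}:\ l\in[0,b^{m_i})^d,\ \
z_{kl}:=B_il+a^{n_i}t-k\in J\}.
\]
Both coordinate projections are injective on $\Pi_i$. Also
$\liminf b^{-m_id}\,\#\Pi_i\ge\rho(J)>0$.

For $(k,l)\in\Pi_i$ one has
$T(b^{-m_i}(l+x))=a^{-n_i}(k+z_{kl}+B_ix)$. Since $TI\subset I$, the vector
$k$ labels a cell of level $n_i$, and $TT'_l=T_kS_{z_{kl},B_i}$. By (6),
\[
D(\mu^k\circ S_{z_{kl},B_i},\ \nu^l)\le K_1. \tag{9}
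\]

As $a^{n_i}\asymp b^{m_i}$, for large $i$ the two projections of $\Pi_i$
belong to $\mathcal E_{n_i}$ and $\mathcal E'_{m_i}$, and their densities are
bounded below. By (7), the empirical laws over $\Pi_i$ of $[\mu^k]$ and of
$[\nu^l]$ converge to the laws of $[\mu]$ and $[\nu]$. The empirical laws of
the triples $(z_{kl},[\mu^k],[\nu^l])$ are therefore tight. Let
$(z',\sigma,\sigma')$ have one of their limit laws. Then $z'\in\bar J$,
$\sigma\stackrel d=[\mu]$ and $\sigma'\stackrel d=[\nu]$. By (3), (9) and lower
semicontinuity, $D(\sigma\circ S_{z',B},\sigma')\le K_1$ a.s.

Shrink $J$ to $z$ and take a further limit in the same way. This couples
$[\mu]$ with $[\nu]$ as required. Conditional distributions extend the
coupling to the underlying samples. $\diamond$

\medskip
{\bf Lemma 4.} {\it Let $\mu$ be a cascade measure, and let $B$ be invertible
with $\diam BI<1/4$. Suppose there are a random element $\sigma$ of $\X$ and
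$K<\infty$ such that, for every window $S_{z,B}$, some coupling gives
$D(\mu\circ S_{z,B},\sigma)\le K$ a.s. Then $\mu$ is flat.}

{\it Proof of Lemma 4.} Let $o$ be the center of $BI$, and choose $\delta>0$
with $o+(-\delta,\delta)^d\subset BI$. Let $U$ be the nonempty open set of $x$
for which $S_{x-o,B}$ is a window. The hypothesis has the following
consequence.

$(*)$ For nonempty open $J,J'\subset(-\delta,\delta)^d$ and $x\in U$, the
variable $\ln[\mu(x+J)/\mu(x+J')]$ can be coupled within distance $K$ to a
variable whose law does not depend on $x$.

{\it We first show that the variables $\ln Y_v$ are tight after centering.}
Put $R_n^\pm(x)=\ln\mu(x\pm c^{-n}I)$. Choose $n_0$ such that
$c^{-n_0}<\delta$ and $U$ contains the closure of a cell $I_e$ of level
$n_0-1$. For $n\ge n_0$ take a cell $I_v\subset I_e$ of level $n-1$, and put
$x_n=T_v(c^{-1},\dots,c^{-1})$. The cubes $x_n\pm c^{-n}I$ are two children of
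$I_v$, so $R_n^+(x_n)-R_n^-(x_n)$ is tight by (2). By $(*)$, the sequence
$R_n^+(x)-R_n^-(x)$ is tight at the fixed point $x=x_{n_0}$ as well.

At this point the cubes $x\pm c^{-n}I$ lie in two different cells $I_{v^\pm}$
of level $n_0$. By (2),
\[
|R_n^\pm(x)-\ln Y_{v^\pm}-A_n^\pm|\le\kappa,
\]
where $A_n^\pm$ is a function of $\mu^{v^\pm}$. Thus $A_n^+$ and $A_n^-$ are
independent, and their difference is tight. Let $\alpha_n$ be a median of
$A_n^-$. Then
$P(|A_n^+-\alpha_n|>t)\le2P(|A_n^+-A_n^-|>t)$, so $R_n^+(x)-\alpha_n$ is tight.

The family $\ln\mu(x+\delta I)$, $x\in U$, is tight, because each of these
cubes contains a cell of one fixed level. Apply $(*)$ with $J=c^{-n}I$ and
$J'=\delta I$. It shows that $R_n^+(x)-\alpha_n$ is tight over all $x\in U$
and $n\ge n_0$. This covers all proper subcells of $I_e$. Now use (2) twice,
together with $\mu^e\stackrel d=\mu$ and $M^v\stackrel d=M$. We obtain
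constants $g_n$, with $g_0=0$, such that
\[
Z_v=\ln Y_v-g_{|v|}
\]
is tight over all words $v$. Fix $t$ with $P(|Z_v|>t)\le0.01$ for all $v$.

{\it We next show that $Z_v$ is bounded.} By (2), $\ln Y_{uvu'}$ differs from
$\ln(Y_uY_v^uY_{u'}^{uv})$ by at most $4\kappa$. With positive probability the
four corresponding variables $Z$ all lie in $[-t,t]$. Hence
$|g_{|uvu'|}-g_{|u|}-g_{|v|}-g_{|u'|}|\le4t+4\kappa$, and so a.s.
\[
|Z_{uvu'}-Z_u-Z_v^u-Z_{u'}^{uv}|\le4t+8\kappa. \tag{10}
\]

Suppose that $\epsilon=P(|Z_v|>7t+8\kappa)>0$ for some $v$. Then
$\epsilon\le0.01$. Put $k=\lfloor1/(2\epsilon)\rfloor$, and let $v(j)$ be the
word $v$ repeated $j$ times. For $0\le j<k$ let $\mathcal A_j$ be the event
$|Z_v^{v(j)}|>7t+8\kappa$. Let $\mathcal B_j$ be the event that $\mathcal A_j$
is the first of these to occur, and that
\[
|Z_{v(j)}|\le t,\qquad |Z_{v(k-j-1)}^{v(j+1)}|\le t.
\]
The events $\mathcal B_j$ are disjoint. Different levels of $\xi$ are
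independent, so
\[
P(\mathcal B_j)\ge(1-j\epsilon-0.01)\cdot\epsilon\cdot0.99\ge0.48\,\epsilon.
\]
On $\mathcal B_j$, (10) gives $|Z_{v(k)}|>t$. Therefore
$0.01\ge0.48\,k\epsilon\ge0.48\cdot0.49$, which is false.

Thus $Y_v\asymp e^{g_{|v|}}$, and (8) gives $Y_v\asymp c^{-d|v|}$, with
nonrandom constants. For every cell $I_u$,
\[
\mu(I_u)=\sum_{|v|=n}\mu(I_{uv})\asymp c^{-d|u|}\cdot c^{-dn}\sum_{|v|=n}M^{uv}.
\]
The last average tends to $EM$ in probability. Hence $\mu$ is flat. $\diamond$

\medskip
{\bf Proof of Theorem 1.}

Under any coupling both samples are a.s.\ regular, so (b) implies (a). Now
assume (a), with $\xi\in\Omega_2$ and $\eta\in\Omega_2'$.

{\it First magnification.} Let $f\nu$ be the part of $\mu\circ F$ that is
absolutely continuous with respect to $\nu$. The set $\{f>0\}$ has positive
$\nu$-measure, and $\nu\ll\mu\circ F$ on it. So we can choose $y$ with
$0<f(y)<\infty$ such that $(\eta,y)$ returns to $\Omega_1'$ and $(\xi,Fy)$
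returns to $\Omega_1$. By the martingale differentiation theorem we can also
require that
\[
|\mu\circ F-f(y)\nu|(I'_v)=o(\nu(I_v'))\qquad
\text{for }I_v'\ni y,\ |v|\to\infty. \tag{11}
\]

Apply Lemma 2, and put $\sigma_i=\overline{\mu\circ T_{u_i}}$ and
$\sigma_i'=\overline{\nu\circ T'_{v_i}}$. By (6), $\sigma_i$ lies between the
measures $e^{\mp2\kappa}\bar\mu^{u_i}$, and similarly for $\sigma_i'$. Along a
subsequence they have vague limits $\sigma,\sigma'$ of full support, with
\[
D(\sigma,\mu(\xi^*))\le2\kappa,\qquad D(\sigma',\nu(\eta^*))\le2\kappa'.
\]
By (11) there are numbers $t_i>0$ such that
$t_i\,\sigma_i\circ F_i-\sigma_i'\to0$ in total variation. By (3), $\sigma'$
is proportional to $\sigma\circ F^*$. We have obtained $\xi^*\in\Omega_1$ and
$\eta^*\in\Omega_1'$ with
\[
D(\mu(\xi^*)\circ F^*,\nu(\eta^*))\le2(\kappa+\kappa'). \tag{12}
\]

{\it Second magnification.} The comparison (12) holds on the whole cube, so we
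may now use a point that is typical for Lebesgue measure. The inverse of $F^*$
preserves null sets. Hence for a.e.\ $y$ the map $F^*$ has an invertible
derivative at $y$, $(\eta^*,y)$ returns to $\Omega_0'$, and $(\xi^*,F^*y)$
returns to $\Omega_0$. Apply Lemma~2 at such a point. By (3), (6), (12) and
lower semicontinuity, we get $\xi^{**}\in\Omega_0$, $\eta^{**}\in\Omega_0'$
and an affine embedding $F^{**}:I\to I$ with
\[
D(\mu(\xi^{**})\circ F^{**},\nu(\eta^{**}))\le4(\kappa+\kappa').
\]
Let $A$ be the linear part of $F^{**}$.

{\it Passage to laws.} The numbers $a^nb^{-m}$, as $n,m\to\infty$, have
arbitrarily small positive limit points $s$. Take one with $\diam BI<1/4$,
where $B=sA$, and apply Lemma~3. The set $\Gamma$ is invariant under $B\Z^d$,
so it has a point $z$ within $1/4$ of the center of $I$. Then $T=S_{z,B}$ is a
window, and (b) follows.

Finally, let $\mu$ be a cascade measure and let $\ln a/\ln b$ be irrational.
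If $\nu$ is a chaos measure, we are free to choose such a base $b$. Now every
$s>0$ is a limit point. For all but countably many $s$ one has
$sA^{\top}k\notin\Z^d$ for every nonzero $k\in\Z^d$. By Kronecker's theorem,
$\Z^d+B\Z^d$ is then dense, so $\Gamma=\R^d$. Taking such an $s$ small, we
conclude from Lemma~4 that $\mu$ is flat. This proves the last assertion.
$\diamond$

\medskip
{\bf Proof of the Corollary.}

Equal parameters give equal laws of the normalized measures, and hence (a).
Conversely, assume (a). A canonical cascade is not flat, and (a) is symmetric
in $\mu$ and $\nu$. By Theorem~1, the two measures are of the same type, and
$[\mu\circ T]\stackrel d=[\nu]$ for a nonrandom affine $T$. For chaos,
equality of dimensions gives $\gamma=\gamma'$. It remains to treat canonical
cascades, with weights $w,w'$ and branching parameters $a,b$.

We first recall the computation of $\tau$ on $(0,1)$ (cf.\ ref.~12). The
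function $m(q)=a^dEw^q$ is convex, with $m(1)=1$ and negative left derivative
at 1. So for $0<q<1$ it exceeds 1 and is decreasing. It follows that the
generator $(w_k^q/m(q))$ satisfies (1), and therefore
$m(q)^{-n}\sum_{|v|=n}Y_v^q$ has a positive limit. Now $\mu(I_v)=Y_vM^v$, where
the $M^v$, $|v|=n$, are positive, integrable, identically distributed and
independent of these $Y_v$. By Markov's inequality,
\[
\ln\sum_{|v|=n}\mu(I_v)^q-n\ln m(q)\quad\text{is tight.}
\]

Such sums change only by bounded factors when the grid is replaced by an
affine grid of comparable mesh. Moreover, $TI$ contains a cell and is
contained in $I$. Comparing the exponents for $\mu\circ T$ and $\nu$ gives
\[
\frac{\ln Ew^q}{\ln a}=\frac{\ln Ew'^{\,q}}{\ln b},\qquad0<q<1. \tag{13}
\]
Both expectations are analytic for $0<\mathrm{Re}\,q<1$ and continuous up to
the boundary. So (13) extends to small imaginary $q$. Put
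$\psi(t)=-\ln|Ew^{\mathrm it}|$, and define $\psi'$ likewise from $w'$. Then
$\psi(t)/\ln a=\psi'(t)/\ln b$, and this is positive for small $t\ne0$.

Take distinct points $y_1,\dots,y_4\in I$ off the $b$-adic grid, with all
$Ty_j$ off the $a$-adic grid. Let $n'_{jk}$ be the number of common initial
$b$-adic digits of $y_j,y_k$. Let $n_{jk}$ be the corresponding number for the
$a$-adic digits of $Ty_j,Ty_k$. Choose $n$ larger than all these numbers.
Choose balls $J_j\ni y_j$ such that $J_j$ and $TJ_j$ each lie in one cell of
level $n$ of the respective grid. Since all weights are independent, for small
$t$ we have
\[
-\ln\bigl|E(\nu(J_j)/\nu(J_k))^{\mathrm it}\bigr|
=2(n-n'_{jk})\psi'(t)+z_j(t)+z_k(t),
\]
where $z_j$ comes from the levels below $n$. The analogous formula holds for
$\mu(TJ_j)/\mu(TJ_k)$, and the left-hand sides are equal. Add the formulas for
the pairs $12$ and $34$, and subtract those for $13$ and $24$. The terms $z_j$
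cancel, and we get
\[
(n'_{12}+n'_{34}-n'_{13}-n'_{24})\ln b=(n_{12}+n_{34}-n_{13}-n_{24})\ln a.
\]

The first bracket can be made equal to 1. To do so, take a small cell, put
$y_1,y_2$ in the same child but in different grandchildren, put $y_3$ in
another child, and put $y_4$ outside the cell. Thus $\ln b$ is an integer
multiple of $\ln a$. The same choice for the points $Ty_j$ shows the converse,
so $a=b$. Now (13) gives $w\stackrel d=w'$. $\diamond$

\medskip
{\bf Proof of Theorem 2.}

{\it Laws of small windows.} Let $A$ be invertible, and let $z$ be uniform on
$I$ and independent of $\mu$. Let $\Lambda_A^L$ be the law of
$[\mu\circ S_{z,c^{-L}A}]$ restricted to the event that $S_{z,c^{-L}A}$ is a
window. Its mass is $1-O(c^{-L})$. The windows that lie in a single cell of
level one contribute exactly $\Lambda_A^L$ to $\Lambda_A^{L+1}$. Hence
$\Lambda_A^L$ increases to a probability law $\Lambda_A$ on $\X$, and
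$\Lambda_{cA}=\Lambda_A$.

{\it Convergence.} Fix $q$ and $L$. Put
$n(m)=\lfloor m\log_cq\rfloor-L$, and let $t_m$ be the fractional part of
$m\log_cq$. The $t_m$ have a limiting distribution $\rho$. If $q$ is not a
power of $p$, then $\rho$ is uniform on $[0,1]$. Otherwise $\rho$ has finite
support, on which $c^{-t}$ is rational.

Under $P\otimes\Leb$, write $\Theta^n(\xi,x)=(\xi^{(n)},x_n)$ and
$\zeta_n=([\mu(\xi^{(n)})],x_n)$. At each level, record the next digit of $x$,
the generator of the current cell, and the subtrees that $x$ does not enter.
These records are i.i.d., and $\zeta_n$ is a fixed function of the records from
level $n$ on. For bounded continuous $h_1,h_2$ we have a.s.
\[
\frac1N\sum_{m\le N}\bigl(h_1(\zeta_{n(m)})-Eh_1(\zeta_0)\bigr)h_2(t_m)\to0,
\]
where terms with $n(m)<0$ are omitted. To see this, approximate $h_1(\zeta_0)$
in $L^1$ by a bounded function of finitely many records. For that function use
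the strong law for finitely dependent variables. The error is controlled by
Birkhoff's theorem, since $n(m)=O(m)$ and $n(m)$ has bounded multiplicity.

Consequently, for a.e.\ $(\xi,x)$ and all $q,L$, the empirical laws of
$(\zeta_{n(m)},t_m)$ converge to $\mathrm{Law}[\mu]\otimes\Leb\otimes\rho$. The
exceptional set involves neither $F$ nor $g$. For a.e.\ $y$, the point $x=Fy$
is not exceptional and $F$ has an invertible derivative $A$ at $y$.

Let $s\in\{1,\sqrt2\}$, and let $I_u\ni x$ be the cell of level $n(m)$.
Uniformly in $z\in I$,
\[
T_u^{-1}F(y+sq^{-m}z)=x_{n(m)}+sc^{-L-t_m}Az+o(1),\qquad
g(y+sq^{-m}z)\to g(y).
\]
Outside a set of $m$ of density $O(c^{-L})$, the images of these maps lie in a
fixed compact subset of $I$. Apply (3) and tightness of the empirical laws, and
then let $L\to\infty$. This gives
\[
\frac1N\sum_{m=N+1}^{2N}\Phi_j(\lambda_{y,sq^{-m}})\to\int\Phi_j\,d\Lambda^{(s)},
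\qquad\Lambda^{(s)}=\int\Lambda_{sc^{-t}A}\,\rho(dt).
\]
So $\Delta_N(q)$ converges, and its limit is zero exactly when
$\Lambda^{(1)}=\Lambda^{(\sqrt2)}$. If $q$ is not a power of $p$, this equality
follows from $\Lambda_{cA}=\Lambda_A$ and the uniformity of $\rho$.

{\it Positivity.} Let $q$ be a power of $p$, and suppose that
$\Lambda^{(1)}=\Lambda^{(\sqrt2)}$. The law $\Lambda^{(s)}$ is carried by the
analytic set of all $[\mu(\xi)\circ S_{z,srA}]$, where $\xi\in\Omega_0$, $r>0$
is rational, and $S_{z,srA}$ is a window. These two sets must therefore meet:
\[
[\mu(\xi)\circ S]=[\mu(\eta)\circ S'],\qquad
S=S_{z,\sqrt2\,rA},\quad S'=S_{z',r'A},\quad\xi,\eta\in\Omega_0.
\]
Choose a cell $I_v\subset S'I$ and put $T=SS'^{-1}T_v$. This is a homothety of
$I$ into $I$ with an irrational ratio $r_0$, and
$[\mu(\xi)\circ T]=[\mu(\theta_v\eta)]$.

Apply Lemma~3 with $\nu=\mu$ and $n_i=m_i-L$, where $L$ is large. Then
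$B=r_0c^{-L}\,\mathrm{Id}$, so $\Z^d+B\Z^d$ is dense and $\Gamma=\R^d$. By
Lemma~4, $\mu$ is flat. Hence $\mu=\Leb$, contrary to the hypothesis.

Finally, $\Delta_N\le1$, and $\Delta_N(p)/p$ has a positive limit. For large
$N$ the maximizer $\hat p_N$ therefore lies in a fixed finite set. For every
candidate $q\ne p$ in that set, $\Delta_N(q)\to0$. Hence $\hat p_N=p$ for all
large $N$. $\diamond$

\bigskip
\centerline{\bf REFERENCES}

\begin{enumerate}
\item Mandelbrot B. Intermittent turbulence in self-similar cascades:
divergence of high moments and dimension of the carrier.
{\it J. Fluid Mech.} {\bf 62}: 331--358 (1974).

\item Kahane J.-P. and Peyri\`ere J. Sur certaines martingales de Benoit
Mandelbrot. {\it Adv. Math.} {\bf 22}: 131--145 (1976).

\item Biggins J.D. Martingale convergence in the branching random walk.
{\it J. Appl. Probab.} {\bf 14}: 25--37 (1977).

\item Kahane J.-P. Sur le chaos multiplicatif.
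{\it Ann. Sci. Math. Qu\'ebec} {\bf 9}: 105--150 (1985).

\item Rhodes R. and Vargas V. Gaussian multiplicative chaos and applications:
a review. {\it Probab. Surveys} {\bf 11}: 315--392 (2014).

\item Berestycki N. An elementary approach to Gaussian multiplicative chaos.
{\it Electron. Commun. Probab.} {\bf 22}, no. 27 (2017).

\item Sreenivasan K.R. and Stolovitzky G. Turbulent cascades.
{\it J. Stat. Phys.} {\bf 78}: 311--333 (1995).

\item Zhou W.-X. and Sornette D. Evidence of intermittent cascades from
discrete hierarchical dissipation in turbulence.
{\it Physica D} {\bf 165}: 94--125 (2002).

\item Jouault B., Schmiegel J., and Greiner M. Indistinguishable multiplier
statistics of discrete and continuous turbulent cascade models.
arXiv:chao-dyn/9909033 (1999).

\item Molchan G. Mandelbrot cascade measures independent of branching
parameters. {\it J. Stat. Phys.} {\bf 107}: 977--988 (2002).

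\item Molchan G. On the uniqueness of the branching parameter for a random
cascade measure. arXiv:math/0305200 (2003).

\item Molchan G.M. Scaling exponents and multifractal dimensions for
independent random cascades.
{\it Commun. Math. Phys.} {\bf 179}: 681--702 (1996).

\item Ossiander M. and Waymire E. Statistical estimation for multiplicative
cascades. {\it Ann. Stat.} {\bf 28}: 1533--1560 (2000).

\item Hochman M. Geometric rigidity of $\times m$ invariant measures.
{\it J. Eur. Math. Soc.} {\bf 14}: 1539--1563 (2012).

\item Hochman M. and Shmerkin P. Equidistribution from fractal measures.
{\it Invent. Math.} {\bf 202}: 427--479 (2015).

\item Kim Y.H. and Kriechbaum X. Absolute continuity of non-Gaussian and
Gaussian multiplicative chaos measures. arXiv:2410.19979 (2024).

\item Furstenberg H. Ergodic fractal measures and dimension conservation.
{\it Ergodic Theory Dynam. Systems} {\bf 28}: 405--422 (2008).

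\item Mostow G.D. Quasi-conformal mappings in $n$-space and the rigidity of
hyperbolic space forms. {\it Publ. Math. IH\'ES} {\bf 34}: 53--104 (1968).

\item Miller J. and Tian Y. Quasisymmetric rigidity of the Brownian sphere.
arXiv:2606.10973 (2026).

\item Gehring F.W. and V\"ais\"al\"a J. Hausdorff dimension and quasiconformal
mappings. {\it J. London Math. Soc.} {\bf 6}: 504--512 (1973).

\item V\"ais\"al\"a J. {\it Lectures on $n$-Dimensional Quasiconformal
Mappings} (Lecture Notes in Math. 229, Springer, 1971).

\item Heinonen J. {\it Lectures on Analysis on Metric Spaces}
(Springer, 2001).
\end{enumerate}

\end{document}
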